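\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\ub}{\mathbf{u}}
\newcommand{\vb}{\mathbf{v}}
\newcommand{\wb}{\mathbf{w}}
\newcommand{\fb}{\mathbf{f}}
\newcommand{\gb}{\mathbf{g}}
\newcommand{\mb}{\mathbf{m}}
\newcommand{\zb}{\mathbf{z}}
\newcommand{\yb}{\mathbf{y}}
\newcommand{\Ob}{\overline\Omega}
\DeclareMathOperator{\dive}{div}

\begin{document}
\title{Long-time behaviour of a fitness-driven cross-diffusion system for arbitrary initial data}
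\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a fitness-driven model of dispersal of $N$ interacting populations. Kondratyev, Monsaingeon and Vorotnikov proved exponential convergence to the ideal free distribution for initial data of subcritical entropy, and conjectured that this restriction is unnecessary. We determine the long-time behaviour without it, for any $N$ and in any dimension. Every entropy-dissipating weak solution becomes smooth in finite time and converges, at the optimal exponential rate, to the ideal free distribution of the species that are still present. In particular, a species can die out only in finite time. We also show that at least two species always survive, which proves the conjecture for two species in every dimension.
\end{abstract}
\tableofcontents

\section{Introduction}

Animals that can sense the quality of their habitat tend to leave poor or crowded places for better ones. If they are free to do so, one expects them to settle in an \emph{ideal free distribution} \cite{FL}, in which no individual gains by moving. For a dynamical model of this behaviour, two basic questions are whether such a distribution is reached from an arbitrary initial state, and which of the competing species are still there when it is reached.

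We address these questions for the system
\begin{equation}\label{eq:intro}
\p_t u_i=-\dive(u_i\nabla f_i)+u_if_i,\qquad \fb=\mb-A\ub,\qquad i=1,\dots,N,
\end{equation}
in a bounded domain $\Omega\subset\R^d$. Here $\ub$ is the vector of densities, $\mb(x)$ describes the resources and $A(x)$ their consumption. The \emph{fitness} $f_i$ is both the growth rate of the $i$-th species and the potential that drives its motion.

The case $N=1$ was considered in \cite{Cos}, and its convergence to equilibrium was studied in \cite{CW,KMV15}. For general $N$, Kondratyev, Monsaingeon and Vorotnikov \cite{KMV} identified \eqref{eq:intro} as a gradient flow and constructed global weak solutions. Using their multicomponent Poincar\'e--Beckner inequality \cite{KMV2}, they proved exponential convergence to the state $\fb=0$ when the initial entropy is below that of every steady state in which some species is absent. They conjectured that the same is true whenever all the species are initially present.

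The difficulty is that weak solutions are not known to be bounded. A rare species might sit on a small set where its fitness is very negative, and no bound in $L^2$ or $H^1$ prevents this in high dimension. Bounded solutions have been constructed by Lauren\c{c}ot and Matioc \cite{LM1} for two species with positive constant coefficients and without drift or reaction, by means of Lyapunov functionals specific to that case.

The goal of this paper is to describe the long-time behaviour of all weak solutions, with no restriction on the entropy and no boundedness assumption. There are two ingredients. The first is an alternative near each steady state: either the missing species invade exponentially, or after a bounded time they are exactly zero and the solution is smooth. We prove it by measuring the relative entropy with respect to a classical solution that is corrected infinitely many times in a finite time interval. The second is a lower bound for the joint mass of any $N-1$ species. It comes from a functional that measures, in a negative Sobolev norm, how far the total density exceeds a barrier.

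Relative entropies are a standard tool for weak-strong uniqueness. For systems close to \eqref{eq:intro} see \cite{LM2,HJ,GHJ}, and for their combination with cutoffs see \cite{Fi,CJ}. They were used for partial regularity of cross-diffusion systems in \cite{BRZ}. Our use of smoothing operators in a superlinear iteration follows the Nash--Moser pattern, and the lower bound on the mass is a one-sided variant of the duality estimate of Pierre and Schmitt \cite{PS}.

The paper is organized as follows. Section~\ref{s:main} contains the assumptions and the results, and Section~\ref{s:apriori} the a priori estimates. The lower bound on the mass is proved in Section~\ref{s:mass}, and the alternative near steady states in Section~\ref{s:local}. In Section~\ref{s:long} we deduce the long-time behaviour. The Appendix contains the proofs of two standard lemmas.

\section{Conventions and main results}\label{s:main}

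Throughout, $\Omega\subset\R^d$, $d\ge1$, is a bounded connected open set with smooth boundary and outer normal $\nu$. The functions $\mb$ and $A=(a_{ij})$ are smooth on $\Ob$, and $A(x)$ is symmetric and positive definite. Its off-diagonal entries may have either sign. Integrals are over $\Omega$ unless indicated otherwise, and $\|\cdot\|_p$ is the norm of $L^p(\Omega)$. We write $a\lesssim b$ for $a\le Cb$, and $a\approx b$ if $a\lesssim b\lesssim a$.

We supplement \eqref{eq:intro} with the conditions $u_i\p_\nu f_i=0$ on $\p\Omega$ and $\ub(0)=\ub^0$, where $\ub^0\in L^2(\Omega)^N$ is non-negative. With $\ub^\infty=A^{-1}\mb$, the entropy and its dissipation are
\[
\E(\ub)=\frac12\int A(\ub-\ub^\infty)\cdot(\ub-\ub^\infty)=\frac12\int A^{-1}\fb\cdot\fb,\qquad
\D(\ub)=\sum_i\int u_i(|\nabla f_i|^2+f_i^2).
\]

\begin{defi}
A \emph{weak solution} is a non-negative function
\[
\ub\in \mathcal C_w([0,\infty);L^2(\Omega)^N)\cap L^2_{loc}([0,\infty);H^1(\Omega)^N)
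\]
with $\ub(0)=\ub^0$ such that, in the sense of distributions in time,
\begin{equation}\label{eq:weak}
\frac d{dt}\int u_i\varphi=\int u_i(\nabla f_i\cdot\nabla\varphi+f_i\varphi)\qquad\text{for all }\varphi\in C^1(\Ob)\text{ and all }i,
\end{equation}
and such that, for $s=0$ and for almost every $s>0$,
\begin{equation}\label{eq:EDI}
\E(\ub(t))+\int_s^t\D(\ub)\le\E(\ub(s))\qquad\text{for all }t\ge s.
\end{equation}
The times $s$ for which \eqref{eq:EDI} holds are called \emph{good}.
\end{defi}

Such solutions are provided by \cite[Theorem 1]{KMV}. That construction includes $s=0$, and lower semicontinuity extends \eqref{eq:EDI} from almost every $t$ to every $t$. Our results apply to every weak solution, however it is obtained.

Given $I\subset\{1,\dots,N\}$, we denote its complement by $J$, the corresponding subvectors by $\ub_I,\ub_J$, and the principal submatrix $(a_{jk})_{j,k\in J}$ by $A_J$. We put
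\[
M_I(t)=\sum_{i\in I}\int u_i(t).
\]
The steady state $\ub^I$ is defined by $\ub^I_I=0$ and $\ub^I_J=A_J^{-1}\mb_J$, and its fitness is $\fb^I$. Thus $\ub^I$ is the ideal free distribution of the species in $J$, and $\ub^\emptyset=\ub^\infty$. Except in Theorem~\ref{t:mass} and its proof, we assume that
\begin{equation}\label{eq:H}
u^I_j>0\ \ (j\in J),\qquad f^I_i>0\ \ (i\in I)\qquad\text{on }\Ob,\text{ for every }I.
\end{equation}
By Cramer's rule this is the determinant hypothesis (5.1) of \cite{KMV}. Under it, \cite[Theorem 2]{KMV} gives
\begin{equation}\label{eq:decay}
\E(\ub(t))\le e^{-\gamma t}\E(\ub^0)\qquad(t\ge0)
\end{equation}
for some $\gamma>0$, provided that $\E(\ub^0)<\min_{I\neq\emptyset}\E(\ub^I)$. The conjecture of \cite{KMV} is that \eqref{eq:decay} holds as soon as no component of $\ub^0$ vanishes identically.

For $J\ne\emptyset$, the spectral gap of the linearization at $\ub^I$ of the system for the species in $J$ is
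\begin{equation}\label{eq:gap}
\lambda_I=\min_{0\neq\zb\in H^1(\Omega)^J}\frac{\sum_{j\in J}\int u_j^I(|\nabla z_j|^2+z_j^2)}{\int A_J^{-1}\zb\cdot\zb}>0.
\end{equation}

\begin{theo}[long-time behaviour]\label{t:long}
Let $N$ and $d$ be arbitrary, and let $\ub$ be any weak solution. There are a set $I\subset\{1,\dots,N\}$ and a time $T<\infty$ such that:
\begin{enumerate}[(i)]
\item $u_i(t)\equiv0$ for all $i\in I$ and $t\ge T$;
\item $\ub$ is smooth on $[T,\infty)\times\Ob$, and $u_j>0$ there for $j\in J$;
\item if $J\neq\emptyset$, then $\|\ub(t)-\ub^I\|_{C^k(\Ob)}\le C_ke^{-\lambda_It}$ for all $k\geq 0$ and $t\ge T$.
\end{enumerate}
For each $I$ with $J\neq\emptyset$ there are solutions for which the exponent $\lambda_I$ cannot be increased. If no component of $\ub$ vanishes identically at a finite time, then $I=\emptyset$ and \eqref{eq:decay} holds for some $\gamma>0$.
\end{theo}

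Extinction in finite time is therefore the only possible obstruction to the conjecture. The next result limits it.

\begin{theo}[survival of two species]\label{t:mass}
Let $N\ge2$, let $d$ be arbitrary, and let $I$ have $N-1$ elements. For all $E_0,\mu>0$ there is $\Lambda>0$ such that every weak solution with $\E(\ub^0)\le E_0$ and $M_I(0)\ge\mu$ satisfies
\[
M_I(t)\ge\tfrac12M_I(0)e^{-\Lambda t}\qquad(t\ge0).
\]
In particular, if at least two species are present initially, then at least two are present at every time.
\end{theo}

\begin{theo}[the conjecture for two species]\label{t:two}
Let $N=2$, let $d$ be arbitrary, and let $E_0,\mu>0$. Every weak solution with $\E(\ub^0)\le E_0$ and $\int u_1^0,\int u_2^0\ge\mu$ satisfies \eqref{eq:decay} and the conclusions of Theorem~\ref{t:long} with $I=\emptyset$. The constants $\gamma$, $T$ and $C_k$ depend only on $E_0,\mu,A,\mb,\Omega$ (and $k$).
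\end{theo}

\begin{rmk}
For $N\ge3$ we do not decide whether an individual species can vanish in finite time, so we do not prove the conjecture in that case. Since $\frac d{dt}\int u_i\ge-\|f_i^-\|_\infty\int u_i$, Theorem~\ref{t:long} does give it for all solutions with $\ub\in L^1_{loc}([0,\infty);L^\infty(\Omega)^N)$, in particular for those that are bounded on bounded time intervals.
\end{rmk}

\section{The dissipation and a priori estimates}\label{s:apriori}

In this section and the next, constants may depend on an upper bound $E_0$ for $\E(\ub^0)$. By \eqref{eq:EDI}, $\ub(t)$ is bounded in $L^2$ and $\int_0^\infty\D(\ub)\le E_0$. Set
\[
\rho=\sum_iu_i,\qquad q=q(x,\ub)=\tfrac12A\ub\cdot\ub\approx\rho^2 .
\]
Since $A$ is symmetric, the total flux is a gradient up to lower-order terms:
\begin{equation}\label{eq:flux}
\sum_iu_i\nabla f_i=-\nabla q+b,\qquad b=b(x,\ub)=\sum_iu_i\nabla m_i-\frac12\sum_{i,j}u_iu_j\nabla a_{ij}.
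\end{equation}
Let $\gb$ be bounded in $C^1(\Ob)$ and $\wb=\fb-\gb$. Then \eqref{eq:flux} and the Cauchy--Schwarz inequality give $|\nabla q|^2\lesssim\rho\sum_iu_i|\nabla w_i|^2+\rho^2+\rho^4$, whence
\begin{equation}\label{eq:gradq}
|\nabla q^{3/4}|^2\lesssim\sum_iu_i|\nabla w_i|^2+1+q^{3/2}.
\end{equation}
We exploit such bounds through the following lemma. From now on $\sigma=2/(d+4)$.

\begin{lem}\label{l:GN}
Let $0\le Z\in W^{1,1}(\Omega)$ satisfy $|\nabla Z|^2\lesssim G+Z^2$ with $G\geq0$, and let $\int Z^{4/3}\lesssim R\lesssim1$. Then $\int Z^2\lesssim R^\sigma\left(\int G+R\right)$.
\end{lem}

\begin{proof}
The hypotheses are inherited by $\min(Z,L)$, so by monotone convergence we may assume that $Z$ is bounded. The Gagliardo--Nirenberg inequality $\|Z\|_2\lesssim\|Z\|_{H^1}^{1-2\sigma}\|Z\|_{4/3}^{2\sigma}$ gives
\[
\int Z^2\lesssim\Big(\int G+\int Z^2\Big)^{1-2\sigma}R^{3\sigma}.
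\]
If $\int Z^2\le\int G$, the right-hand side is $\lesssim R^\sigma(\int G+R)$. Otherwise we get $\int Z^2\lesssim R^{3/2}\lesssim R^{1+\sigma}$.
\end{proof}

Taking $Z=q^{3/4}$ and $\gb=0$ we find $\int\rho^3\lesssim1+\D(\ub)$, so that
\begin{equation}\label{eq:L3}
\rho\in L^3((0,T)\times\Omega)\qquad\text{for all }T<\infty.
\end{equation}

We shall use the Poincar\'e--Beckner inequality in the following form.

\begin{theo}[{\cite[Theorem 1]{KMV2}, see also \cite[Theorem 3]{KMV}}]\label{t:PB}
Assume \eqref{eq:H}. Let $\mathbf U\subset H^1(\Omega)^N$ be a set of non-negative functions at positive $L^1$ distance from every $\ub^I$ with $I\ne\emptyset$. Then $\int|\fb|^2\le C_{\mathbf U}\D(\ub)$ for all $\ub\in\mathbf U$.
\end{theo}

It implies that a solution that dissipates little is close to a steady state.

\begin{lem}\label{l:quiet}
For every sufficiently small $\eta>0$ there is $\delta=\delta(\eta,E_0)>0$ with the following property. If $t_0+1\le t_1\le\infty$ and $\int_{t_0}^{t_1}\D(\ub)\le\delta$, then there is a single $I$ such that $\|\ub(t)-\ub^I\|_2\le\eta$ for all finite $t\in[t_0+1,t_1]$.
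\end{lem}

\begin{proof}
The states $\ub^I$ are distinct by \eqref{eq:H}. For small $\eta$ the sets $\{t:\|\ub(t)-\ub^I\|_2\le\eta\}$ are therefore disjoint, and they are closed by weak continuity. By connectedness it suffices to find some $I$ for each $t$.

Suppose that this fails. Then there are solutions $\ub^n$ and times $t_n\geq1$ such that $\int_{t_n-1}^{t_n}\D(\ub^n)\to0$, while $\ub^n(t_n)$ is at distance at least $\eta$ from every $\ub^I$. Choose good times $s_n\in(t_n-1,t_n)$ such that $\vb^n=\ub^n(s_n)\in H^1$ and $\D(\vb^n)\to0$. Either a subsequence of $\vb^n$ converges in $L^1$ to some $\ub^I$ with $I\ne\emptyset$, or Theorem~\ref{t:PB} applies to a tail of the sequence and $\vb^n\to\ub^\emptyset$. In both cases we may assume that $\vb^n\rightharpoonup\ub^I$ in $L^2$. Since $|\int\vb^n\cdot(\mb-A\vb^n)|\lesssim\D(\vb^n)^{1/2}$, we have
\[
\int A\vb^n\cdot\vb^n\to\int\mb\cdot\ub^I=\int A\ub^I\cdot\ub^I ,
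\]
so the convergence is strong. By \eqref{eq:weak} and the Cauchy--Schwarz inequality, $\ub^n(t_n)-\vb^n\rightharpoonup0$. By \eqref{eq:EDI}, $\limsup\E(\ub^n(t_n))\le\lim\E(\vb^n)=\E(\ub^I)$. Hence $\ub^n(t_n)\to\ub^I$ strongly, a contradiction.
\end{proof}

\section{Survival of two species}\label{s:mass}

This section is devoted to the proof of Theorem~\ref{t:mass}. We may assume that $I=\{2,\dots,N\}$, and we write $u'=\rho-u_1$ and $M=M_I=\int u'$. Where $u'$ is small, $\rho$ almost solves a scalar porous medium equation, which has large stationary supersolutions. We show that the amount by which $\rho$ exceeds one of them is controlled by $M$.

\subsection{The barrier and the obstacle functional}

For a large parameter $K$ put
\[
\ell(x)=\frac{m_1(x)+K}{a_{11}(x)}\approx K,\qquad h=\rho-\ell .
\]
Constants in this section do not depend on $K$. Let $r(x,\ub)=\ub\cdot\fb$, and let $q_\ell,b_\ell,r_\ell$ be the values of $q,b,r$ at the state $(\ell,0,\dots,0)$. In this state the first species has constant fitness $-K$. Hence $\nabla q_\ell=b_\ell$ by \eqref{eq:flux}, and $r_\ell=-K\ell\le0$.

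Let $\mathcal W=\{\varphi\in W^{2,3}(\Omega):\p_\nu\varphi=0\}$. We sum \eqref{eq:weak} over $i$, use \eqref{eq:flux} and integrate by parts. In view of \eqref{eq:L3} we obtain $\p_th\in L^{3/2}_{loc}([0,\infty);\mathcal W^*)$ and
\begin{equation}\label{eq:heq}
\langle\p_th,\varphi\rangle\le\int(q-q_\ell)\Delta\varphi+(b-b_\ell)\cdot\nabla\varphi+(r-r_\ell)\varphi\qquad\text{for }0\le\varphi\in\mathcal W.
\end{equation}
The test function will be the maximizer $W$ in
\[
\Phi(h)=\max\Big\{\int h\varphi-\tfrac12\|\varphi\|_{H^1}^2:\ 0\le\varphi\in H^1(\Omega)\Big\}.
\]
The following properties of this obstacle problem are classical \cite{KS}; we recall the proof in the Appendix.

\begin{lem}\label{l:obstacle}
Let $h\in L^p(\Omega)$, $2\le p<\infty$, and $\omega=\{W>0\}$. Then $\p_\nu W=0$,
\[
-\Delta W+W=h\mathbf 1_\omega,\qquad h\le0\text{ a.e. off }\omega,\qquad\|W\|_{W^{2,p}}\lesssim\|h\|_{L^p(\omega)},
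\]
and $\Phi(h)=\frac12\|W\|_{H^1}^2\le\frac12\|h^+\|_2^2$. The map $h\mapsto W$ is Lipschitz from $(H^1)^*$ to $H^1$.
\end{lem}

Since $\int_\omega h=\int W\ge0$, we have $\int_\omega\ell\le\int\rho$, and so $|\omega|\lesssim1/K$. The function $G=W+|\nabla W|$ vanishes almost everywhere off $\omega$. H\"older's inequality and the embedding $W^{1,p}\subset L^{pd/(d-1)}$ (into $L^\infty$ if $d=1$) give
\begin{equation}\label{eq:G}
\|G\|_p\lesssim\theta_K\|h\|_{L^p(\omega)}\quad(p=2,3),\qquad\theta_K=K^{-1/(3d)}.
\end{equation}

The function $\Phi(t)=\Phi(h(t))$ is continuous, because $L^2$ embeds compactly in $(H^1)^*$. Using $W(t+\tau)$ as a competitor at time $t$, we get
\[
\Phi(t+\tau)-\Phi(t)\le\int\big(h(t+\tau)-h(t)\big)W(t+\tau).
\]
By \eqref{eq:L3} and Lemma~\ref{l:obstacle}, $W\in L^3_{loc}([0,\infty);\mathcal W)$. We may therefore divide by $\tau$, integrate in $t$ and let $\tau\downarrow0$, which gives $\Phi'\le\langle\p_th,W\rangle$ in the sense of distributions. Thus \eqref{eq:heq} yields
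\begin{equation}\label{eq:Phi1}
\Phi'+\int_\omega(q-q_\ell)h\le\int\big(|q-q_\ell|+|b-b_\ell|+|r-r_\ell|\big)G .
\end{equation}

\subsection{The lower bound on the mass}

The key observation is the pointwise inequality
\begin{equation}\label{eq:key}
(q-q_\ell)h\ge c\,h^2(|h|+K)-CK^2u' .
\end{equation}
To prove it, fix $C_*$ so large that $\rho\ge C_*K$ implies $q\ge2q_\ell$ and $\rho\ge2\ell$. In that range the left-hand side is $\gtrsim\rho^3$, whatever the composition of the population. In the range $\rho\le C_*K$ we use $|q-\frac12a_{11}\rho^2|\lesssim\rho u'$ to get
\[
(q-q_\ell)h\ge\tfrac12a_{11}(\rho+\ell)h^2-C\rho|h|u',
\]
which again gives \eqref{eq:key}.

Put $Q=\int_\omega h^2(|h|+K)$. The functions $q,b,r$ are polynomials of degree at most two in $\ub$, and $u'\le\rho\lesssim|h|+K$. Therefore
\[
|q-q_\ell|+|b-b_\ell|+|r-r_\ell|\lesssim(|h|+K)(|h|+u')\lesssim h^2+K|h|+Ku',
\]
and also $(u')^2\lesssim h^2+Ku'$. By \eqref{eq:G}, the right-hand side of \eqref{eq:Phi1} is at most a constant times
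\[
\|h\|_{L^3(\omega)}^2\|G\|_3+K\big(\|h\|_{L^2(\omega)}+\|u'\|_{L^2(\omega)}\big)\|G\|_2\lesssim\theta_K(Q+K^2M).
\]
For large $K$ we conclude from \eqref{eq:Phi1}, \eqref{eq:key} and \eqref{eq:G} that
\begin{equation}\label{eq:Phi2}
\Phi'+cQ\le C_1K^2M,\qquad\Phi\lesssim\theta_K^2\,Q/K .
\end{equation}
On the other hand, $f_i\ge-C(1+\rho)$ and $u'(1+\rho)\lesssim Ku'+(h^+)^2$. Since $h^+$ vanishes off $\omega$, after increasing $C_1$ we have
\[
M'\ge-C_1KM-C_1Q/K .
\]
Let $B=(C_1+1)/c$, $C_2=C_1(1+B)$ and $Y=M-B\Phi/K$. Then
\[
Y'\ge-C_2KM+Q/K=-C_2KY-C_2B\Phi+Q/K\ge-C_2KY
\]
if $K$ is large, by the second inequality in \eqref{eq:Phi2}. Finally, $\Phi(0)\le\frac12\|\rho(0)\|_2^2\lesssim1$. We can thus fix $K$, depending on $E_0$ and $\mu$, such that also $Y(0)\ge M(0)/2$. Hence
\[
M(t)\ge Y(t)\ge\tfrac12M(0)e^{-C_2Kt}.
\]
The last assertion of Theorem~\ref{t:mass} follows by applying this to every set $I$ with $N-1$ elements. \qed

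\section{Solutions near a steady state}\label{s:local}

In this section $I$ is fixed, $M=M_I$, and constants depend only on $A,\mb,\Omega$.

\subsection{Comparison solutions}

We describe classical solutions $\vb$ with $\vb_I=0$ through the $J$-components $\zb=\gb_J$ of their fitness $\gb=\mb-A\vb$. The system becomes
\begin{equation}\label{eq:z}
(A_J^{-1}\p_t\zb)_j=\dive(v_j\nabla z_j)-v_jz_j\quad(j\in J),\qquad\vb_J=\ub_J^I-A_J^{-1}\zb,\qquad\p_\nu\zb=0 .
\end{equation}
Fix $\alpha\in(0,1)$ and let $X=\{\zb\in C^{2+\alpha}(\Ob)^J:\p_\nu\zb=0\}$. If $J=\emptyset$, then $X=\{0\}$ and $\vb=0$. Otherwise we use the following form of the principle of linearized stability, proved in the Appendix.

\begin{lem}\label{l:classical}
There are $\eps_0>0$ and $C_0\ge1$ such that, for $\|\zb_0\|_X\le\eps_0$, problem \eqref{eq:z} has a global classical solution $S_t\zb_0$ with initial value $\zb_0$. It is smooth for $t>0$, and $S_tS_s\zb_0=S_{t+s}\zb_0$ whenever $\|S_s\zb_0\|_X\le\eps_0$. For data in this ball,
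\begin{align}
\|S_t\zb_0-S_t\tilde\zb_0\|_X&\le C_0\|\zb_0-\tilde\zb_0\|_X&&(t\ge0),\label{eq:lip}\\
\|S_t\zb_0\|_{C^k(\Ob)}&\le C_k\|\zb_0\|_Xe^{-\lambda_It}&&(t\ge1).\label{eq:rate}
\end{align}
There are arbitrarily small $\zb_0$ for which $\liminf_{t\to\infty}e^{\lambda_It}\|S_t\zb_0\|_2>0$.
\end{lem}

Let $\eps\in(0,\eps_0/2]$ be a small constant, to be fixed below. A \emph{comparison solution} starting at time $s$ is a function $\vb$ given by $\zb(t)=S_{t-s}\zb_0$, where $\|\zb(t)\|_X\le\eps$ for all $t\ge s$. By \eqref{eq:H} there is $c_0>0$ such that, for small $\eps$,
\begin{equation}\label{eq:c0}
v_j\ge c_0\quad(j\in J),\qquad g_i\ge c_0\quad(i\in I).
\end{equation}
The aim of this section is the following alternative.

\begin{prop}\label{p:alt}
There are $\eta,c_*>0$ with the following property. Let $t_0+2\le t_1\le\infty$, and let $\ub$ be a weak solution with $\|\ub(t)-\ub^I\|_2\le\eta$ for all finite $t\in[t_0,t_1]$. Then there is $s\in[t_0,t_0+2]$ such that one of the following holds:
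\begin{enumerate}[(a)]
\item $M(s)>0$, and $M(t)\ge\frac12M(s)e^{c_*(t-s)}$ for all finite $t\in[s,t_1]$;
\item from time $s$ to time $t_1$, $\ub$ coincides with a comparison solution.
\end{enumerate}
\end{prop}

\subsection{The relative entropy}

Given a weak solution $\ub$ and a comparison solution $\vb$, put $\wb=\fb-\gb=-A(\ub-\vb)$ and
\[
e=\tfrac12A^{-1}\wb\cdot\wb,\qquad R=\int e,\qquad p=\sum_iu_i(|\nabla w_i|^2+w_i^2),\qquad P=\int p .
\]
Note that $e\approx|\wb|^2\approx|\ub-\vb|^2$, and that $u_i\lesssim\sqrt e$ for $i\in I$. Inequalities involving $R'$ are understood after integration from a good time to any later time.

\begin{lem}\label{l:rel}
If $\eps$ is small, then as long as $R\le1$ we have
\begin{gather}
\int e^{3/2}\lesssim R^\sigma(P+R),\label{eq:cubic}\\
R'+\tfrac12P\le C_3(M+\eps R),\label{eq:R}\\
\tfrac12c_0M-C_3R^\sigma(P+R)\le M'\le C_3M+C_3R^\sigma(P+R).\label{eq:M}
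\end{gather}
\end{lem}

\begin{proof}
Fix $e_0>0$ so small that $e\le e_0$ implies $u_j\ge c_0/2$ for $j\in J$. Although $p$ does not control $\nabla\wb_I$, it controls $\nabla e$ in this region. Indeed,
\[
\nabla e=-\sum_i(u_i-v_i)\nabla w_i+O(e),
\]
and on $\{e\le e_0\}$ we have $(u_i-v_i)^2\lesssim\sqrt e\,u_i$ both for $i\in I$ and for $i\in J$. Hence
\begin{equation}\label{eq:grade}
|\nabla e|^2\lesssim\sqrt e\,p+e^2,\qquad|\nabla\wb_J|^2\lesssim p\qquad\text{on }\{e\le e_0\}.
\end{equation}

Choose $q_0$ so large that $q\ge q_0$ implies $e\ge e_0$ and $q\approx e$, and let
\[
Z=\min(e,e_0)^{3/4}+(q^{3/4}-q_0^{3/4})^+ .
\]
Then $Z\approx e^{3/4}$ everywhere, and $|\nabla Z|^2\lesssim p+Z^2$ by \eqref{eq:grade} and \eqref{eq:gradq}. Lemma~\ref{l:GN} gives \eqref{eq:cubic}.

Next, $M'=\sum_{i\in I}\int u_i(g_i+w_i)$, and for $i\in I$
\[
u_i|w_i|\le\tfrac12c_0u_i+Cu_iw_i^2\le\tfrac12c_0u_i+Ce^{3/2}.
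\]
So \eqref{eq:M} follows from \eqref{eq:c0} and \eqref{eq:cubic}.

To prove \eqref{eq:R}, write $[\varphi,\psi]=\nabla\varphi\cdot\nabla\psi+\varphi\psi$ and expand
\[
R=\E(\ub)+\int\ub\cdot\gb+\Big(\E(\vb)-\int\ub^\infty\cdot\gb\Big).
\]
We use \eqref{eq:EDI} for the first term, and \eqref{eq:weak} with the time-dependent $C^1$ test functions $g_i$ for the second. The derivative of the third is $-\int\vb\cdot\p_t\gb$. This gives
\[
R'\le-\sum_i\int u_i[f_i,w_i]+\int(\ub-\vb)\cdot\p_t\gb .
\]
By the equation for $\vb$, the last integral equals $\int\wb\cdot\p_t\vb=\sum_i\int v_i[g_i,w_i]$. Therefore
\begin{equation}\label{eq:R0}
R'+P\le-\sum_i\int(u_i-v_i)[g_i,w_i].
\end{equation}
The terms with $i\in I$ contribute at most $\frac14P+CM$.

Let now $j\in J$, so that $\|g_j\|_{C^2}\lesssim\eps$. The term $\int(u_j-v_j)g_jw_j$ is $O(\eps R)$. The gradient term needs care, because $P$ does not control $\nabla w_j$ where $u_j$ is small. Let $\chi=\chi(e)\in[0,1]$ be a smooth cutoff, equal to $1$ for $e\le e_0/2$ and to $0$ for $e\ge e_0$, and split
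\[
u_j-v_j=(u_j-\chi v_j)-(1-\chi)v_j .
\]
We have $|u_j-\chi v_j|\lesssim\sqrt{u_je}$. For $e\le e_0$ this holds because $u_j\ge c_0/2$, and for $e\ge e_0$ because $\chi=0$ and $u_j\lesssim e$. Thus
\[
\Big|\int(u_j-\chi v_j)\nabla g_j\cdot\nabla w_j\Big|\lesssim\eps\sqrt{RP}.
\]
In the other part we integrate by parts, using $\p_\nu g_j=0$, and apply \eqref{eq:grade}:
\begin{multline*}
\Big|\int(1-\chi)v_j\nabla g_j\cdot\nabla w_j\Big|=\Big|\int w_j\dive\big((1-\chi)v_j\nabla g_j\big)\Big|\\
\lesssim\eps\int_{\{e\ge e_0/2\}}|w_j|(1+\sqrt p)\lesssim\eps(R+\sqrt{RP}).
\end{multline*}
Inserting these bounds in \eqref{eq:R0} and taking $\eps$ small, we obtain \eqref{eq:R}.
\end{proof}

\subsection{Proof of Proposition~\ref{p:alt}}

We take $\eta\le\eps$, so that $R\lesssim\eps^2$ on $[t_0,t_1]$ for every comparison solution. Put $c_*=c_0/4$ and $\kappa=c_*/C_3$. From \eqref{eq:R} and \eqref{eq:M},
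\[
(M-\kappa R)'\ge c_*M+\big(\tfrac12\kappa-C_3R^\sigma\big)P-C_3(R^\sigma+\kappa\eps)R .
\]
We now fix $\eps$ so small that this inequality, and the sum of \eqref{eq:R} and the upper bound in \eqref{eq:M}, imply
\begin{align}
(M-\kappa R)'&\ge c_*(M-\kappa R),\label{eq:cone}\\
(M+R)'+\tfrac14P&\le C(M+R).\label{eq:stab}
\end{align}

We construct good times $s_0<s_1<\dots$ and comparison solutions $\zb^n(t)$ starting at $s_n$. Let $R_n$ be the relative entropy of $\ub$ with respect to the $n$-th of them at time $s_n$. We begin with any good $s_0\in[t_0,t_0+1]$ and $\zb^0\equiv0$, so that $R_0\lesssim\eta^2$.

Suppose that the $n$-th stage has been reached, with $s_n\le t_0+2$. If $M(s_n)>2\kappa R_n$, then \eqref{eq:cone} and Gr\"onwall's lemma give (a) with $s=s_n$, and we stop. Otherwise \eqref{eq:stab} gives, for the $n$-th comparison solution and $s_n\le t\le t_1$,
\begin{equation}\label{eq:gron}
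M(t)+R(t)+\int_{s_n}^tP\lesssim R_ne^{C(t-s_n)}.
\end{equation}
If $R_n=0$, we have (b) and stop.

Assume then that $R_n>0$. Let $e^{\tau\Delta}$ be the Neumann heat semigroup. By the spectral theorem, elliptic regularity and the Sobolev embedding, there is an integer $k_0$ such that, for $0<\tau\le1$,
\begin{equation}\label{eq:heat}
\|\yb-e^{\tau\Delta}\yb\|_2^2\le\tau\|\nabla\yb\|_2^2,\qquad\|e^{\tau\Delta}\yb\|_X\lesssim\tau^{-k_0}\|\yb\|_2 .
\end{equation}
Set $\beta=\min\{\sigma/3,1/(8k_0)\}$. By \eqref{eq:gron} we can choose a good time $s_{n+1}\in(s_n,s_n+R_n^\beta)$ at which $\ub\in H^1$ and
\[
M+R\lesssim R_n,\qquad P\lesssim R_n^{1-\beta},\qquad\int e^{3/2}\lesssim R_n^{1+\sigma-\beta};
\]
the last bound follows from \eqref{eq:cubic}. At that time we define, with the cutoff $\chi$ used above,
\[
\yb=\chi(e)\wb_J,\qquad\boldsymbol\zeta_n=e^{\tau\Delta}\yb,\qquad\tau=R_n^{2\beta},
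\]
and we start the next comparison solution from $\zb^{n+1}(s_{n+1})=\zb^n(s_{n+1})+\boldsymbol\zeta_n$.

We estimate the new relative entropy. By \eqref{eq:grade}, $\|\nabla\yb\|_2^2\lesssim P+R\lesssim R_n^{1-\beta}$. Also $\|\wb_J-\yb\|_2^2\lesssim\int e^{3/2}$, because $\wb_J=\yb$ where $e\le e_0/2$. Hence \eqref{eq:heat} gives
\[
\|\wb_J-\boldsymbol\zeta_n\|_2^2\lesssim R_n^{1+\beta},\qquad\|\boldsymbol\zeta_n\|_X\lesssim R_n^{1/2-2\beta k_0}\le R_n^{1/4}.
\]
For the species in $I$, the Cauchy--Schwarz inequality yields
\[
\|\ub_I\|_2^2\lesssim M^{1/2}\Big(\int e^{3/2}\Big)^{1/2}\lesssim R_n^{1+(\sigma-\beta)/2}\le R_n^{1+\beta}.
\]
Let $\tilde\vb$ be the new comparison state. Then $\ub_I-\tilde\vb_I=\ub_I$, and the $J$-components of $-A(\ub-\tilde\vb)$ are $\wb_J-\boldsymbol\zeta_n$. Since $A_J$ is invertible, these two quantities control $\ub-\tilde\vb$. Consequently
\[
R_{n+1}\le CR_n^{1+\beta}.
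\]

We now fix $\eta$ so small that $CR_0^\beta\le\frac12$. Then $R_n\le2^{-n}R_0$, and after decreasing $\eta$ again we have
\[
\sum_nR_n^\beta\le1,\qquad C_0\sum_n\|\boldsymbol\zeta_n\|_X\le\eps .
\]
The first bound keeps all $s_n$ in $[t_0,t_0+2]$. The second shows, by induction, that $\|\zb^{n+1}(s_{n+1})\|_X\le2\eps\le\eps_0$ and, by \eqref{eq:lip}, that
\[
\|\zb^{n+1}(t)-\zb^n(t)\|_X\le C_0\|\boldsymbol\zeta_n\|_X,\qquad\|\zb^{n+1}(t)\|_X\le\eps\qquad(t\ge s_{n+1}).
\]
So every $\zb^n$ is indeed a comparison solution.

If the construction never stops, let $s=\lim s_n$. The sequence $\zb^n(s)$ converges in $X$ to some $\zb_*$, and $\zb^n(t)\to S_{t-s}\zb_*$ for $t\ge s$ by \eqref{eq:lip}. This limit is a comparison solution. Letting $n\to\infty$ in \eqref{eq:gron}, we see that it coincides with $\ub$ from time $s$ to time $t_1$. This is (b). \qed

\section{Long-time convergence}\label{s:long}

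There are finitely many sets $I$, so we may take $\eta$ and $c_*$ in Proposition~\ref{p:alt} independent of $I$.

\begin{proof}[Proof of Theorem~\ref{t:long}]
The total dissipation is finite. By Lemma~\ref{l:quiet} there are $I$ and $t_0$ such that $\|\ub(t)-\ub^I\|_2\le\eta$ for all $t\ge t_0$. We apply Proposition~\ref{p:alt} with $t_1=\infty$. Case (a) is impossible because the mass is bounded, so $\ub$ is a comparison solution for $t\ge t_0+2$. Assertions (i)--(iii), with $T=t_0+3$, follow from \eqref{eq:c0} and Lemma~\ref{l:classical}. Comparison solutions are weak solutions, so the last statement of that lemma shows that $\lambda_I$ is optimal.

If no component vanishes at a finite time, then $I=\emptyset$ by (i). The masses $\int u_i(t)$ are continuous and positive and have positive limits, so they are bounded below by some $\mu_*>0$. Theorem~\ref{t:PB} applies to the set of non-negative $H^1$ functions all of whose components have mass at least $\mu_*$. It gives $\D(\ub(t))\ge\gamma\E(\ub(t))$ for almost every $t$, with $\gamma=\gamma(\mu_*)>0$. By \eqref{eq:EDI}, $\frac d{dt}\E+\gamma\E\le0$ in the sense of distributions, and $\E(\ub(t))\le\E(\ub^0)$. This gives \eqref{eq:decay} for almost every $t$, and then for every $t$ by lower semicontinuity.
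\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:two}]
By Theorem~\ref{t:mass},
\begin{equation}\label{eq:low}
\int u_i(t)\ge\tfrac12\mu e^{-\Lambda t}\qquad(i=1,2,\ t\ge0).
\end{equation}
Thus Theorem~\ref{t:long} applies with $I=\emptyset$, and it remains to make the constants uniform.

Suppose that $\ub$ stays within distance $\eta$ of some $\ub^I$, $I\ne\emptyset$, on an interval $[t_0,t_1]$ with $t_1\ge t_0+2$. By \eqref{eq:low}, case (b) of Proposition~\ref{p:alt} is excluded, and case (a) gives
\[
\tfrac14\mu e^{-\Lambda(t_0+2)}e^{c_*(t_1-t_0-2)}\le M_I(t_1)\le C(E_0).
\]
Hence $t_1\le L(t_0+1)$ for some $L=L(E_0,\mu)\ge2$.

Choose $\eta'\le\eta$ so small that, if $\|\ub(s)-\ub^\infty\|_2\le\eta'$ at a good time $s$, then $\|\ub(t)-\ub^\infty\|_2\le\eta$ for all $t\ge s$. This is possible by \eqref{eq:EDI}. Let $\delta=\delta(\eta',E_0)$ be given by Lemma~\ref{l:quiet}, and define $T_0=0$, $T_{n+1}=2L(T_n+2)$. For some $n\le E_0/\delta$ the dissipation on $[T_n,T_{n+1}]$ is at most $\delta$. Then $\ub$ is within distance $\eta'$ of a single $\ub^I$ on $[T_n+1,T_{n+1}]$. Since $T_{n+1}>L(T_n+2)$, we must have $I=\emptyset$.

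Therefore $\|\ub(t)-\ub^\infty\|_2\le\eta$ for all $t\ge T_{n+1}$, and $T_{n+1}$ is bounded in terms of $E_0$ and $\mu$. Proposition~\ref{p:alt} and Lemma~\ref{l:classical} now give uniform $T$ and $C_k$. Finally, \eqref{eq:low} for $t\le T$ and \eqref{eq:c0} for $t\ge T$ give a uniform lower bound $\mu_*$ for the masses, and hence a uniform $\gamma$.
\end{proof}

\section*{Appendix}

\begin{proof}[Proof of Lemma~\ref{l:obstacle}]
The maximizer is the $H^1$ projection of $(1-\Delta)^{-1}h$ onto the cone of non-negative functions. This gives its uniqueness and its Lipschitz dependence on $h$. Let $\vartheta(s)=\min(s^+,1)$, and let $W_n$ solve the monotone Neumann problem
\[
-\Delta W_n+W_n=h^+-h^-\vartheta(nW_n).
\]
Testing with $W_n^-$ shows that $W_n\ge0$. The right-hand side lies between $h$ and $h^+$, so a subsequence converges weakly in $W^{2,p}$ and almost everywhere. The limit $W\ge0$ satisfies $\p_\nu W=0$ and $-\Delta W+W\ge h$, with equality on $\{W>0\}$. These conditions imply the variational inequality that characterizes the maximizer. Since $\Delta W=0$ almost everywhere on $\{W=0\}$, we obtain the equation for $W$ and the sign of $h$ off $\omega$. Elliptic regularity gives the $W^{2,p}$ bound. Testing the equation with $W$ gives $\|W\|_{H^1}^2=\int hW\le\|h^+\|_2\|W\|_2$, and the assertions on $\Phi$ follow.
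\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:classical}]
Let $\mathcal X=C^{1+\alpha/2,2+\alpha}$ and $\mathcal Y=C^{\alpha/2,\alpha}$ be the parabolic H\"older spaces of bounded functions on $[0,\infty)\times\Ob$. Write \eqref{eq:z} as $\p_t\zb+\mathcal L\zb=\mathcal Q(\zb)$, where $\mathcal L$ is obtained by replacing $\vb_J$ by $\ub_J^I$. Then $\mathcal Q$ is a bounded quadratic map from $\mathcal X$ to $\mathcal Y$.

The principal coefficient $A_J\operatorname{diag}(\ub^I_J)$ is similar to a positive diagonal matrix, and the Neumann condition is unaffected by this change of basis. So the Schauder theory for parabolic systems \cite[Chapter VII]{LSU} applies. Moreover, $\mathcal L$ is self-adjoint for the scalar product $\int A_J^{-1}\zb\cdot\tilde\zb$, with lowest eigenvalue $\lambda_I>0$. For the linear problem $\p_t\zb+\mathcal L\zb=\mathbf h$ we thus have $\sup_t\|\zb\|_2\lesssim\|\zb_0\|_2+\sup_t\|\mathbf h\|_2$. The Schauder estimates on unit time intervals upgrade this to
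\[
\|\zb\|_{\mathcal X}\lesssim\|\zb_0\|_X+\|\mathbf h\|_{\mathcal Y}.
\]
The contraction principle in a small ball of $\mathcal X$ now gives existence, uniqueness in that ball (hence the semigroup property), and \eqref{eq:lip}.

Regard \eqref{eq:z} as a linear system for $\zb$ with coefficients $v_j$, and apply the Schauder estimates repeatedly. This gives smoothness for $t>0$ and
\[
\|\zb(t)\|_{C^k}\le C_k\sup_{[t-1,t]}\|\zb\|_2\qquad(t\ge1).
\]
By \eqref{eq:gap}, the quantity $F=\int A_J^{-1}\zb\cdot\zb$ satisfies
\[
F'=-2\sum_j\int v_j(|\nabla z_j|^2+z_j^2)\le-2\lambda_I(1-C\|\zb\|_\infty)F .
\]
For small $\eps_0$ it follows that $F$, and then $\|\zb\|_\infty$, decays exponentially. Hence $\int_0^\infty\|\zb\|_\infty\,dt\lesssim1$, and the same inequality gives $F(t)\lesssim F(0)e^{-2\lambda_It}$. This proves \eqref{eq:rate}.

Finally, let $\boldsymbol\phi$ be a normalized first eigenfunction of $\mathcal L$, and let $\zb_0=a_0\boldsymbol\phi$ with $a_0>0$ small. The function $a(t)=\int A_J^{-1}\zb\cdot\boldsymbol\phi$ satisfies
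\[
a'=-\lambda_Ia+O(\|\zb\|_{C^1}^2)=-\lambda_Ia+O(a_0^2e^{-2\lambda_It}).
\]
Therefore $e^{\lambda_It}a(t)=a_0+O(a_0^2)\ge a_0/2$ for all $t\geq0$.
\end{proof}

\end{document}
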